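# Baryon Magnetic Moments in a QCD-based Quark Model with pion loops to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The meson corrections to the baryon moments in the quark model of Ha and Durand are known only at one loop. We treat the pion loops to all orders, with the coupling and form factor of that model, for a degenerate octet and decuplet. A Bochner inequality shows that the exact nucleon state is an explicit product of three dressed quarks with probability above 99.1%. This gives two-sided bounds on the octet moments which include any number of pions. Their half-widths are at most 0.17, 0.12 and 0.014 $\mu_N$ for the $N$, $\Sigma$ and $\Xi$. We also show that the quark-current graphs remain exactly additive through two loops, and that the complete two-loop pion correction is below $0.01\,\mu_N$. Finally, we restore a recoil term missing from the binding corrections. Together with the kinetic term of the same order, it lowers the root-mean-square deviation of the full one-loop model from experiment from 0.055 to $0.017\,\mu_N$, with no new parameter.

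## I. INTRODUCTION

In the additive quark model the moment of a baryon is the expectation value of

$$\boldsymbol\mu=\sum_q\mu_q\boldsymbol\sigma_q . \tag{1.1}$$

With the two parameters $\mu_u=-2\mu_d$ and $\mu_s$, it describes the seven measured octet moments with a root-mean-square (rms) deviation of $0.12\,\mu_N$. Ha and Durand [1] added binding corrections from a Wilson-loop Hamiltonian, and one-loop meson graphs with a form factor of scale $\lambda$. The deviation fell to $0.055\,\mu_N$, and the $\Omega^-$ moment was correctly predicted [2]. They took the small size of the loops as a sign of convergence, but cautioned that states with two pions could matter.

Later work identified the operator content of the one-loop graphs [3] and reached a mean deviation of $0.04\,\mu_N$ [4]. A quark model with a chiral extrapolation gives an rms deviation of $0.051\,\mu_N$ [5], and covariant chiral perturbation theory with two constants gives $0.16\,\mu_N$ [6]. The closer fits known to us use more parameters [7,8]. The chiral calculations, including those combined with the $1/N_c$ expansion [9], stop at one loop.

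Two kinds of result are known to all orders for static sources of the Chew–Low type [10]. Miyazawa expressed the nucleon moments through scattering cross sections [11]. Dodd, Thomas and Alvarez-Estrada bounded the number of pions in the nucleon [12]. Neither determines the moments from the Hamiltonian with a known error.

In this paper we obtain such a determination for the pion sector of Ref. [1], with the decuplet-octet splitting set to zero. We start from unitarily dressed quarks, a device borrowed from polaron theory [13], and control the error with a version of Bochner's identity [14].

We complete the binding corrections in Sec. II and treat the pion loops in Sec. III. Section IV contains the bounds on the moments, the two-loop terms, the fit to the data and our conclusions. The Gaussian averages and numerical constants are collected in two appendices.

## II. BINDING CORRECTIONS IN THE QCD-BASED QUARK MODEL

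### A. Background

The potential of Ref. [1] is $V=V_{\rm conf}+\sum_{i<j}V_{ij}$, with $V_{ij}=-2\alpha_s/3r_{ij}$. Its spin-orbit terms are $\sum_{ij}\mathbf s_i\cdot(\mathbf C_{ij}\times\boldsymbol\pi_j)$, where $\boldsymbol\pi_j=\mathbf p_j-e_j\mathbf A$ and

$$\mathbf C_{ii}=\frac{\nabla_i(\sum_{j\ne i}V_{ij}-V_{\rm conf})}{2m_i^2},\qquad \mathbf C_{ij}=-\frac{\nabla_iV_{ij}}{m_im_j}\quad(i\ne j).$$

These terms depend on the total momentum, because

$$\sum_jm_j\mathbf C_{ij}=-\frac{\nabla_iV}{2m_i}. \tag{2.1}$$

The center-of-mass motion must therefore be separated in the presence of the field, as is done for atoms [15].

Let $\mathbf R$ be the center of mass, $M=\sum m_j$, and $\mathbf x_j,\mathbf k_j$ the internal positions and momenta. Put $\mathbf d=\sum e_j\mathbf x_j$. The unitary transformation $\exp[\frac i2(\mathbf B\times\mathbf R)\cdot\mathbf d]$ gives

$$\boldsymbol\pi_j\to\mathbf k_j+\frac{m_j}{M}\boldsymbol\Pi-\frac12\mathbf B\times\Big(e_j\mathbf x_j+\frac{m_j}{M}\mathbf d\Big), \tag{2.2}$$

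where $\boldsymbol\Pi=\mathbf P-\mathbf A(\mathbf R)\sum e_j$ is set to zero for a baryon at rest.

The term $e_j\mathbf x_j$ produces the correction of Refs. [1,4]. The term in $\mathbf d$ is absent there. It cancels in the kinetic energy, since $\sum\mathbf k_j=0$, but survives in the spin-orbit terms. Equation (2.1) and an angular average give the recoil correction $\Delta\mu_i^R$ to the coefficient of $\boldsymbol\sigma_i$. The familiar factor $1-\mathbf k_i^2/2m_i^2$ in the Dirac moment gives a correction $\Delta\mu_i^K$ of the same order:

$$\Delta\mu_i^R=-\frac{\langle\mathbf d\cdot\nabla_iV\rangle}{12m_iM},\qquad \Delta\mu_i^K=-\frac{e_i\mathcal T_i}{4m_i^2}. \tag{2.3}$$

Here $\mathcal T_i=\langle\mathbf x_i\cdot\nabla_iV\rangle$, which equals $\langle\mathbf k_i^2\rangle/m_i$ to this order by the virial theorem. A form of the kinetic term was included in Ref. [4].

Positronium provides a check. In units of $\langle\mathbf k^2\rangle/m^2=\alpha^2/4$, the kinetic, same-orbit, other-orbit and recoil terms change the moment by the fractions $-\frac12$, $\frac16$, $-\frac13$ and $-\frac16$. The sum is the known value $-5\alpha^2/24$ [15], which would be missed without the recoil term.

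### B. Results for the ground state baryons

We label the quarks so that $m_1=m_2$. In terms of the matrix elements defined in Ref. [1],

$$\mathcal T_1=3(\Sigma+\Sigma'+\epsilon+\epsilon'),\qquad \mathcal T_3=6(\widetilde\Sigma+\tilde\epsilon).$$

The relations $\sum_i\nabla_iV=0$ and $\sum_jm_j\mathbf x_j=0$ then give

$$\begin{aligned}
\langle\mathbf d\cdot\nabla_1V\rangle&=(e_1-e_2)\mathcal T_1+\frac12\Big(e_2\frac{m_3}{m_1}-e_3\Big)\mathcal T_3,\\
\langle\mathbf d\cdot\nabla_3V\rangle&=\Big(e_3-(e_1+e_2)\frac{m_3}{2m_1}\Big)\mathcal T_3 .
\end{aligned}\tag{2.4}$$

No new matrix element is needed. Table I of Ref. [1] gives $(\mathcal T_1,\mathcal T_3)=(0.456,0.456)$, $(0.486,0.348)$, $(0.381,0.516)$ and $(0.408,0.408)$ GeV for $N$, $\Sigma$ (or $\Lambda$), $\Xi$ and $\Omega$.

## III. PION LOOP CORRECTIONS TO ALL ORDERS

### A. The static Hamiltonian

We keep the static baryons, SU(6) couplings and form factor $F=\lambda^2/(\lambda^2+k^2)$ of Refs. [1,2]. We omit the $K$ and $\eta$ and set the splitting $\delta$ to zero. The strange quarks are then spectators.

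The $\mathcal N=1,2,3$ light quarks form a symmetric spin-isospin state, which we call the core. Its spin and isospin are $\mathbf S$ and $\mathbf I$, with $S^2=I^2$. A $p$-wave pion with index $\alpha=(i,a)$ couples to $X_\alpha=\sum_q\sigma_i\tau_a$. With $\kappa=\mathcal N+2$, the two-flavor operator identities [16] read

$$X_{ia}I_a=\kappa S_i,\qquad X_{ia}X_{ka}=(\kappa^2-4-4S^2)\delta_{ik}+2\{S_i,S_k\}+6i\epsilon_{ikl}S_l . \tag{3.1}$$

In particular $X^2=3\kappa^2-12-8S^2$. The commutators are

$$Y_{\alpha\beta}\equiv[X_\alpha,X_\beta]=-4(\boldsymbol\ell\cdot\mathbf S+\mathbf t\cdot\mathbf I)_{\alpha\beta},$$

where $\boldsymbol\ell$ and $\mathbf t$ are the orbital and isospin matrices of the pion. Therefore

$$-4\mathcal N\le Y\le4\mathcal N+8,\qquad \tfrac14\sum_{\alpha\beta}Y_{\alpha\beta}^\dagger Y_{\alpha\beta}=48S^2\le\Gamma\equiv12\mathcal N(\mathcal N+2). \tag{3.2}$$

Label the pion modes by $\nu=(\alpha,\omega)$, with $\omega\ge m\equiv m_\pi$. The Hamiltonian is

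$$H=\sum_\nu\omega\,b_\nu^\dagger b_\nu,\qquad b_\nu=a_\nu+f(\omega)X_\alpha,\qquad f^2d\omega=\frac{g^2k^4F^2\,dk}{48\pi^2f_\pi^2\,\omega^3}, \tag{3.3}$$

where $g$ is the coupling $D$ of Ref. [1]. Define $n_p=\int f^2\omega^p\,d\omega$. Expansion of the square gives the free energy $H_0$, the linear coupling, and $n_1X^2$. The last term is the one-loop mass counterterm.

For $g=0.75$, $\lambda=407$ MeV, $f_\pi=93$ MeV and $m=139.6$ MeV,

$$n_1=0.006795\ {\rm GeV},\qquad n_0=0.008535,\qquad n_{-1}=0.01812\ {\rm GeV}^{-1}, \tag{3.4}$$

and $\bar n\equiv n_0+\sqrt{n_1n_{-1}}=0.01963$.

We write $b_\alpha(h)=\int h\,b_\nu\,d\omega$, and similarly for $a$. Norms include a sum over any free index $\alpha$. The derivations are made with finitely many frequencies. Since $n_1$ is finite, the resolvents converge in norm as the discretization is removed, and the estimates hold in the continuum.

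### B. Dressed quarks

Represent the states as functions of independent unit Gaussian variables $q_\nu$, with $a_\nu=-i\partial_\nu$ and $a^\dagger_\nu=i(q_\nu-\partial_\nu)$. A core state $B$ without pions is a constant function. We define the dressed state

$$\Phi(B)=UB,\qquad U=e^{-i\xi\cdot X},\qquad \xi_\alpha=\gamma\int f\,q_\nu\,d\omega . \tag{3.5}$$

The operator $U$ is a product of one-quark operators. Each $\xi_\alpha$ has variance $v=\gamma^2n_0$. If $\theta$ denotes commutation with $\xi\cdot X$, differentiation of the exponential gives

$$U^\dagger b_\nu U=a_\nu+fZ_\alpha,\qquad Z_\alpha=\Big[e^{i\theta}-\gamma\,\frac{e^{i\theta}-1}{i\theta}\Big]X_\alpha . \tag{3.6}$$

For an even function $\varphi$, the Gaussian mean of $\varphi(\theta)X_\alpha$ is a number $\langle\varphi\rangle$ times $X_\alpha$. We choose $\gamma=\langle\cos\theta\rangle/\langle\sin\theta/\theta\rangle$, so that $Z$ has zero mean. Appendix A gives

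$$\gamma=0.959,\qquad v=0.00785,\qquad r_0\equiv\langle\cos\theta\rangle=0.9393,$$

$$\|ZB\|^2\le\zeta^2\equiv192\,v\,(1-\tfrac\gamma2)^2S^2+144\,v^2(1-\tfrac\gamma3)^2X^2 . \tag{3.7}$$

We will also use the decomposition

$$X_\alpha\Phi(B)=r_0\Phi(X_\alpha B)+UX^\perp_\alpha B,\qquad X^\perp_\alpha=(e^{i\theta}-r_0)X_\alpha . \tag{3.8}$$

### C. The gap and the overlap

The $b$'s differ from canonical operators only through $Y$:

$$[b_\nu,b_{\nu'}]=ff'Y_{\alpha\alpha'},\qquad [b_\nu,b^\dagger_{\nu'}]=\delta_{\nu\nu'}+ff'Y_{\alpha\alpha'} .$$

For a weight $p(\omega)\ge0$ let $N_p=\sum p\,b_\nu^\dagger b_\nu$. The second commutator gives

$$\langle N_p\psi|H\psi\rangle=\sum p\,\omega\|b_\nu\psi\|^2+\langle b(pf)\psi|Y|b(\omega f)\psi\rangle+\sum p\,\omega'\langle b_{\nu'}b_\nu\psi|b_\nu b_{\nu'}\psi\rangle .$$

In the last term we use ${\rm Re}\langle x|y\rangle\ge-\frac14\|x-y\|^2$, the first commutator, and Eq. (3.2). The result is

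$${\rm Re}\langle N_p\psi|H\psi\rangle\ge\sum p\,\omega\|b_\nu\psi\|^2+{\rm Re}\langle b(pf)\psi|Y|b(\omega f)\psi\rangle-\Gamma n_1\|\psi\|^2\!\int\! pf^2d\omega . \tag{3.9}$$

The large Casimir $X^2$, which is 57 for the nucleon, does not appear.

First take $p=1$. On the vector $\sqrt\omega\,b_\nu\psi$, the middle term is $Y$ times the symmetric part of $|f/\sqrt\omega\rangle\langle f\sqrt\omega|$. The nonzero eigenvalues of the latter are $\frac12(n_0\pm\sqrt{n_1n_{-1}})$. Since $\sqrt{n_1n_{-1}}<2n_0$, the middle term is at least $-2\mathcal N\bar n\langle H\rangle$. Also $N_1\le H/m$. Every eigenvalue $E$ of $H$ therefore obeys

$$E^2-(1-2\mathcal N\bar n)\,mE+\Gamma\,n_0n_1m\ge0 . \tag{3.10}$$

There is no spectrum between the roots $E_\pm$. The excluded intervals are $(2.3,131.9)$, $(6.4,122.2)$ and $(13.3,109.8)$ MeV for $\mathcal N=1,2,3$.

These intervals widen as $g$ decreases to zero. By continuity, the states below the gap consist of one copy of each core multiplet. We denote them by $\Psi(B)$. Their total spin $\mathbf J$ and isospin $\mathbf T$, including the pions, have a common value $j$. The variational principle and Eq. (3.6) give

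$$0\le E_j\le n_1\zeta_j^2 . \tag{3.11}$$

Next take $p=\omega$. Since $\|b(\omega f)\psi\|^2\le n_0\sum\omega^2\|b_\nu\psi\|^2$, Eq. (3.9) gives

$$(1-4\mathcal Nn_0)\,\|b(\omega f)\psi\|^2\le n_0\big(\|H\psi\|^2+\Gamma n_1^2\|\psi\|^2\big).$$

Let $Q$ project on the states above the gap, and choose $\psi=H^{-1}Q\Phi$. Then $\|\psi\|\le\|Q\Phi\|/E_+$, while

$$\|Q\Phi\|^2=\langle\psi|H\Phi\rangle=\langle b(\omega f)\psi|UZB\rangle\le\zeta_j\|b(\omega f)\psi\| .$$

Combining the two inequalities, we find

$$\|Q\Phi\|^2\le d_j^2\equiv\frac{1+\Gamma n_1^2/E_+^2}{1-4\mathcal Nn_0}\;n_0\,\zeta_j^2 . \tag{3.12}$$

By Schur's lemma the remainder of $\Phi(B)$ is proportional to $\Psi(B)$. Thus

$$\Psi(B)=c_j\Phi(B)+\chi,\qquad \|\chi\|^2=1-c_j^2\le d_j^2, \tag{3.13}$$

with $c_j>0$ and $\chi$ orthogonal to every dressed state.

For the nucleon $d^2\le0.0087$. For comparison, a bound of the type in Ref. [12] limits the mean pion number here to about $57n_0\approx0.5$. It guarantees the bare nucleon a probability of only about one half.

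### D. The axial couplings

Let $r$ be the ratio of the exact diagonal matrix element of $X$ to its bare value, for $j>0$. Define $O_{ia}=J_iT_a/j(j+1)$ and $\hat X=X\cdot O/\kappa$. Then $r=\langle\Psi|\hat X|\Psi\rangle$, and Eqs. (3.8) and (3.13) give

$$r=c^2r_0+\langle\chi|\hat X|\chi\rangle+\frac{2c}{\kappa}\,{\rm Re}\langle\chi|UX^\perp\!\cdot OB\rangle . \tag{3.14}$$

On states with total spin and isospin $j$, each $\boldsymbol\sigma_q\cdot\mathbf J$ and $\boldsymbol\tau_q\cdot\mathbf T$ has eigenvalues $j+1$ and $-j$. Hence $\hat X\ge-\mathcal N/\kappa$, and $\hat X\le1$ when $j=\mathcal N/2$.

For the nucleon we need one more step. Let $x=\mathbf S\cdot\mathbf J$, and let $P_J$ project on total spin $J$. The projection theorem and Eq. (3.1) give, for any normalized $\psi$ of spin $j$,

$$\|P_jX\psi\|^2=\Big\langle\kappa^2-4-4S^2+\frac{4x(x+1)}{j(j+1)}\Big\rangle . \tag{3.15}$$

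For the nucleon the operator on the right has eigenvalues 25, 21, 17 and 5. Since $\kappa^2\langle\hat X^2\rangle\le\|P_jX\psi\|^2$, we again have $\hat X\le1$.

Now consider the last term of Eq. (3.14). The part of $X^\perp\!\cdot OB$ linear in $\xi$ is

$$i\xi_\beta Y_{\beta\alpha}O_\alpha B=8\gamma\,a^\dagger(f)\cdot OB .$$

Equation (3.6), with the zero mean of $Z$, gives

$$\langle\chi|Ua^\dagger(f)\cdot OB\rangle=\langle b(f)\Psi|\Phi(OB)\rangle-n_0\langle\chi|UZ\cdot OB\rangle . \tag{3.16}$$

The relation $[H,a_\nu]=-\omega b_\nu$ implies

$$a_\nu\Psi=-f\,y\,X_\alpha\Psi,\qquad b_\nu\Psi=f(1-y)X_\alpha\Psi,\qquad y=\frac{\omega}{\omega+H-E_j}. \tag{3.17}$$

It follows that $b(f)\Psi$ is orthogonal to the multiplet of $\Psi$. Only $Q\Phi(OB)$ then contributes to the first term of Eq. (3.16). That term is at most $d_j\sqrt{n_{-1}E_j}$ in magnitude, because $\|b(f)\Psi\|^2\le n_{-1}E_j$.

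The second term is at most $n_0d_j\zeta_j$, since $\|Z\cdot OB\|\le\|ZB\|$ by the projection theorem. The rest of $X^\perp\!\cdot OB$ has norm at most $R_j$, given in Eq. (A5). We obtain

$$r_0-\Delta r-d_j^2\Big(r_0+\frac{\mathcal N}{\kappa}\Big)\le r\le r_0+\Delta r+d_j^2(1-r_0),\qquad \Delta r=\frac{2d_j}{\kappa}\,(R_j+8\gamma\bar n\zeta_j). \tag{3.18}$$

A simpler estimate suffices for the ratios $r_{ij}$ for the $N\Delta$ and $\Sigma\Lambda$ couplings. Let $P_{IJ}$ project on total isospin $I$ and spin $J$. For $B$ in the multiplet $j$, put $t_{ij}=\|P_{ii}XB\|^2$ and $\phi_{ij}=\|P_{ii}X^\perp B\|$. Inserting Eq. (3.13) for both states and applying the Schwarz inequality gives

$$|r_{ij}-c_ic_jr_0|\le\frac{d_i\phi_{ij}}{\sqrt{t_{ij}}}+\frac{d_j\phi_{ji}}{\sqrt{t_{ji}}}+d_id_j\sqrt{\frac{X^2_{\max}}{\max(t_{ij},t_{ji})}} . \tag{3.19}$$

### E. The quark spin and the pion current

In nuclear magnetons, the moment carried by the pion current is

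$$\mu_\pi=m_N\int\frac{d\omega}{2\omega}\,(a+a^\dagger)\,\ell_3t_3\,(a+a^\dagger).$$

In the state with $J_3=T_3=j$ we write $\langle S_3\rangle=jz$ and $\langle\mu_\pi\rangle=2m_Nn_{-1}\mathcal M$.

Let $\rho_{IJ}$ be the positive spectral measure of $\varepsilon=H-E_j$ in the vector $P_{IJ}X\Psi$. A pion which leaves the rest of the system with spin $J$ has the mean projection

$$\ell_J=\frac{j(j+1)+2-J(J+1)}{2(j+1)} .$$

The commutator $[X_{1a},X_{2a}]=12iS_3$ gives the sum rule

$$\sum_{IJ}\ell_J\int d\rho_{IJ}=12jz . \tag{3.20}$$

Conservation of angular momentum and Eq. (3.17) give $j(1-z)=\sum\ell_J\int d\rho_{IJ}\int f^2y^2d\omega$. The pair terms in $\mu_\pi$ follow from $\langle[H,a_\nu a_{\nu'}]\rangle=0$, which gives $\langle a\,\ell_3t_3\,a\rangle=f^2\langle X\ell_3t_3\,yX\rangle$. We thus have exact representations of Miyazawa's type [11]:

$$(1+12n_0)\,z=1+\frac{n_0}{j}\sum_{IJ}\ell_J\int W\,d\rho_{IJ},\qquad W(\varepsilon)=\frac1{n_0}\int f^2(1-y^2)\,d\omega, \tag{3.21}$$

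$$\mathcal M=\sum_{IJ}\ell_I\ell_J\int K\,d\rho_{IJ},\qquad K(\varepsilon)=\frac1{2n_{-1}}\int\frac{f^2}{\omega}(y+y^2)\,d\omega . \tag{3.22}$$

The measure has three parts.

1. The elastic pole has weight $\kappa^2r^2$, with $W=0$ and $K=1$.

2. The other multiplet $i$, if present, gives a pole of weight $t_{ij}r_{ij}^2$. There $m/(m+E_i)\le y\le m/(m-E_j)$. Also $W\le2n_{-1}E_i/n_0$, because $1-y^2\le2\varepsilon/\omega$.

3. Above the gap $\varepsilon>106$ MeV, so $0\le W\le1$. Since $y+y^2$ is concave in $\omega$, Jensen's inequality at $\omega=n_0/n_{-1}$ gives $0\le K\le\frac34$.

It remains to bound the weight above the gap. For numbers $\tau_{IJ}\ge0$ let $\mathcal C[\tau]=\sum\tau_{IJ}\|P_{IJ}QX\Psi\|^2$. Equations (3.8), (3.12) and (3.13), with the triangle inequality, give

$$\mathcal C[\tau]^{1/2}\le r_0\Big(\sum_i\tau_{ii}t_{ij}d_i^2\Big)^{1/2}+\Big(\sum\tau_{IJ}\|P_{IJ}X^\perp B\|^2\Big)^{1/2}+d_j\big(\tau_{\max}X^2_{\max}\big)^{1/2}. \tag{3.23}$$

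The middle term is bounded in Eq. (A4). Taking for $\tau$ the positive and negative parts of $\ell_J$ bounds $z$ on both sides. The negative part of $\ell_I\ell_J$ bounds $\mathcal M$ from below.

For the upper bound we use $\ell_I\ell_J\le\frac12(\ell_I^2+\ell_J^2)$ and the symmetry of $H$ under exchange of spin and isospin:

$$\mathcal M\le\sum_J\ell_J^2\|P_JX\Psi\|^2+(K_{\max}-1)\,\ell_i^2\,t_{ij}r_{ij}^2 . \tag{3.24}$$

The weights $\|P_JX\Psi\|^2$ are fixed by Eqs. (3.15) and (3.20) and by their sum $\langle X^2\rangle$. For $j=\frac12$ the first term is $\frac19\langle X^2\rangle+\frac13\|P_{1/2}X\Psi\|^2$. This is at most $\frac{44}3$ for the nucleon and 4 for the $\Xi$. For the $\Sigma$ the first term is

$$\langle12-2S^2+2x-x^2\rangle\le\langle12-2x\rangle=12-4z,$$

as one checks on the allowed values $(S,x)=(1,2),(1,1),(1,-1),(0,0)$.

## IV. BARYON MAGNETIC MOMENTS

### A. Bounds on the octet moments

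Coupling the light system to the strange quarks gives

$$\mu_B=w\Big[(\mu_u+\mu_d)\,jz\pm\Big(\frac{\mu_u-\mu_d}{2}\,\frac{\kappa j}{j+1}\,r+2m_Nn_{-1}\mathcal M\Big)\Big]+w_s\mu_s . \tag{4.1}$$

Here $(w,w_s)=(1,0)$, $(\frac23,-\frac13)$ and $(-\frac13,\frac43)$ for $N$, $\Sigma$ and $\Xi$. The upper sign refers to $p$, $\Sigma^+$ and $\Xi^0$. The light system in the $\Lambda$ has $j=0$, so $\mu_\Lambda=\mu_s$ exactly.

At one loop $r=1-8n_0=0.932$, $z=1-12n_0=0.898$, and $\mathcal M=\mathcal M_0=\frac{44}3,\,8,\,4$. These are the pion terms of Ref. [1] at $\delta=0$. Table I gives the intervals which follow from Sec. III and hold to all orders.

**TABLE I.** Bounds for the Hamiltonian (3.3). Moments are in $\mu_N$, for $\mu_u=2.083$ and $\mu_s=-0.656$, without binding corrections.

| | $N$ | $\Sigma$ | $\Xi$ |
|---|---|---|---|
| $r$ | [0.907, 0.959] | [0.901, 0.963] | [0.924, 0.951] |
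| $z$ | [0.863, 0.966] | [0.890, 0.941] | [0.901, 0.921] |
| $\mathcal M$ | [10.9, 14.9] | [5.9, 8.8] | [3.3, 4.0] |
| $p,\Sigma^+,\Xi^0$: one loop | 3.39 | 2.96 | −1.561 |
| $p,\Sigma^+,\Xi^0$: all orders | [3.18, 3.51] | [2.84, 3.08] | [−1.576, −1.549] |
| $n,\Sigma^-,\Xi^-$: one loop | −2.46 | −1.28 | −0.500 |
| $n,\Sigma^-,\Xi^-$: all orders | [−2.56, −2.22] | [−1.37, −1.13] | [−0.516, −0.490] |

The proton moment is fixed to 5%. The dominant isovector quark term differs from its one-loop value by less than 3.5% in every baryon.

### B. The two-loop terms

The dressed states also give the two-loop terms exactly. Let $A$ be a one-body core operator. By Eq. (3.6),

$$U^\dagger HU=H_0+a^\dagger(\omega f)\cdot Z+Z\cdot a(\omega f)+n_1Z^2 .$$

The terms linear in $Z$ are $O(g^2)$, and the last term is $O(g^4)$. First-order perturbation theory therefore gives

$$U^\dagger\Psi=e^{-i\Theta}B+O(g^4),\qquad \Theta=H_0^{-1}\sum_\nu\omega f\,(q_\nu-\partial_\nu)Z_\alpha . \tag{4.2}$$

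At each $q$, $\Theta$ is a Hermitian one-body operator.

Symmetry and normalization leave the remainder with no pion-free component at order $g^4$. Since $U^\dagger AU=A+O(g)$ and the matrix elements are even in $g$, the remainder first contributes at order $g^6$. Through two loops, $A$ is thus replaced by the Gaussian mean of $e^{i\Theta}U^\dagger AUe^{-i\Theta}$. This is a one-body operator, and it is the same for all baryons.

The argument holds with $K$ and $\eta$ loops as well, taking $\gamma=1$, because each combination of spin, isospin and strangeness occurs only once in the **56**. For degenerate baryons and arbitrary meson masses, the quark-current graphs therefore only renormalize $\mu_u$, $\mu_d$ and $\mu_s$ through two loops. This extends the one-loop result [3,17].

For pions, Eq. (A2) gives $v=n_0-\frac{32}3n_0^2$ and $r_0=1-8n_0+120n_0^2$ to this order. The corresponding factor for $\mathbf S$ is $1-\frac32(1-r_0)$. The leading part of $\Theta$ is

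$$\Theta=\frac i4\sum_{\nu\nu'}ff'\,\frac{\omega-\omega'}{\omega+\omega'}\,q_\nu q_{\nu'}Y_{\alpha'\alpha}.$$

Its mean square is $12\beta n_0^2(S^2+I^2)$, where $\beta\in[0,1]$ is the average of $[(\omega-\omega')/(\omega+\omega')]^2$ with weight $f^2f'^2$. The term $-\frac12[\Theta,[\Theta,A]]$ then changes $r$ by $-24\beta n_0^2$ and $z$ by $-12\beta n_0^2$.

Terms linear in $\Theta$ vanish at this order. The kernel above is antisymmetric in the frequencies, and $\Theta$ has no part linear in $q$ because $Z$ has zero mean. Hence

$$r=1-8n_0+(120-24\beta)n_0^2,\qquad z=1-12n_0+(180-12\beta)n_0^2 . \tag{4.3}$$

At lowest order the measure above the gap is $u_{IJ}f^2(\varepsilon)d\varepsilon$, with $u_{IJ}$ given in Appendix A. Inserted in Eq. (3.21), it reproduces $z$ in Eq. (4.3) for both $j=\frac12$ and $j=1$, which is an independent check. In Eq. (3.22) it gives

$$\mathcal M=r^2\mathcal M_0+128j^2n_0\bar K,\qquad \bar K=\frac{3}{4n_0n_{-1}}\iint\frac{f^2f'^2}{\omega+\omega'}\,d\omega\,d\omega'\le\frac38 . \tag{4.4}$$

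To compare with Ref. [1], where the coupling is fixed from $g_A$, we replace $g$ by the renormalized coupling $gr$ and set the latter to 0.75. The two-loop terms are then

$$\delta r=-(8+24\beta)n_0^2,\qquad \delta z=-12(1+\beta)n_0^2,\qquad \delta\mathcal M=128j^2n_0\bar K . \tag{4.5}$$

In Eq. (4.1) the first two together contribute at most $0.007\,\mu_N$ in magnitude. The third contributes at most $0.0093\,\mu_N$, with the opposite sign. None of the seven moments changes by as much as $0.01\,\mu_N$.

### C. Fit to the data

Two-loop pion graphs at $\delta=0$ are thus too small to account for the deviations found in Ref. [1]. We now return to the full one-loop model, with $\pi$, $K$ and $\eta$ loops and $\delta=250$ MeV, and add the terms (2.3).

The binding column in Table III of Ref. [1] is reproduced to $0.003\,\mu_N$ if the explicit masses in its formulas are $m_u=0.300$ and $m_s=0.477$ GeV. These are the values $e_q/2\mu_q$ for its fitted moments. We hold them fixed and use them in Eq. (2.3). The kinetic terms of a light quark in the nucleon and of the strange quark in the $\Lambda$ are absorbed into $\mu_u$ and $\mu_s$, so only differences of the $\mathcal T_i$ enter $\Delta\mu^K$.

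We keep $\lambda=407$ MeV and the ratio $\mu_s/\mu_u$, and refit only the common scale of the quark moments. In Table II, $\mu^{(a)}$ is the sum of the tree terms and quark-current loops tabulated in Refs. [1,2]. It is proportional to that scale. Their binding and meson-current terms make up $\mu^{(b)}$. An equal-weight fit to the first seven rows gives

$$\mu_B=1.116\,\mu^{(a)}+\mu^{(b)}+\Delta\mu^R+\Delta\mu^K . \tag{4.6}$$

**TABLE II.** Moments in $\mu_N$. The last two rows are predictions.

| | $\mu^{(a)}$ | $\mu^{(b)}$ | $\Delta\mu^R$ | $\Delta\mu^K$ | Eq. (4.6) | Refs. [1,2] | Experiment |
|---|---|---|---|---|---|---|---|
| $p$ | 2.748 | −0.027 | −0.264 | 0 | 2.776 | 2.720 | 2.793 |
| $n$ | −1.927 | −0.021 | 0.264 | 0 | −1.908 | −1.946 | −1.913 |
| $\Sigma^+$ | 2.676 | −0.157 | −0.206 | −0.139 | 2.484 | 2.519 | 2.458(10) |
| $\Sigma^-$ | −1.054 | −0.057 | 0.029 | 0.070 | −1.134 | −1.110 | −1.160(25) |
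| $\Lambda$ | −0.656 | 0.047 | 0.063 | 0 | −0.622 | −0.608 | −0.613(4) |
| $\Xi^0$ | −1.500 | 0.185 | 0.141 | 0.100 | −1.248 | −1.316 | −1.250(14) |
| $\Xi^-$ | −0.511 | −0.071 | −0.020 | −0.005 | −0.666 | −0.582 | −0.651(3) |
| $\Sigma^0\Lambda$ | 1.650 | −0.091 | −0.194 | −0.090 | 1.47 | 1.56 | 1.61(8) |
| $\Omega^-$ | −1.885 | −0.085 | 0 | 0.124 | −2.06 | −1.97 | −2.02(5) |

The rms deviation is $0.017\,\mu_N$. Both new terms are needed: the same fit gives $0.051\,\mu_N$ with the kinetic term alone and $0.059\,\mu_N$ with the recoil term alone. If all binding terms are evaluated with the masses 0.343 and 0.539 GeV quoted in the text of Ref. [1], the deviation is $0.027\,\mu_N$.

The $\Omega^-$ prediction remains within one standard deviation of experiment. The $\Sigma^0\Lambda$ prediction is 1.8 standard deviations low, which is worse than in Ref. [1].

### D. Conclusions and prospects

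We have bounded the octet moments to all orders in pion loops for the Hamiltonian (3.3). The quark model survives a strong pion cloud because the cloud acts almost entirely as a common unitary rotation of the quarks. Departures from this picture are governed by the commutators $Y$, which are much smaller than products of the couplings.

The all-orders intervals for $N$ and $\Sigma$ are wider than the residuals of the fit, so they do not certify its accuracy. The two-loop terms suggest, but do not prove, that the true corrections are an order of magnitude smaller. We have not shown that the power series in $g^2$ converges at $g=0.75$, and the bounds do not require it. Extending them to nonzero $\delta$, kaons and nonlinear chiral vertices remains open.

The improved fit has its own limitations. It inherits the expansion in quark velocities of Ref. [1], and those velocities are not small. It also omits $\Lambda$–$\Sigma^0$ mixing, which shifts $\mu_\Lambda$ by about $0.04\,\mu_N$ [18]. Agreement at $0.017\,\mu_N$ is therefore better than the approximations guarantee. The recoil term, however, is required by the Hamiltonian already in use.

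## APPENDIX A: THE GAUSSIAN AVERAGES

In a suitably phased Bell basis the $\sigma_i\tau_a$ span the real symmetric traceless $4\times4$ matrices. Let $\lambda_1,\dots,\lambda_4$ be the eigenvalues of $\hat\xi=\xi_{ia}\sigma_i\tau_a$. On the span of the $X_\alpha$, $\theta^2$ has three zero eigenvalues and the six eigenvalues $(\lambda_p-\lambda_q)^2$. Thus, with $\mathbb E$ the Gaussian mean,

$$\langle\varphi\rangle=\tfrac19\,\mathbb E\Big[3\varphi(0)+\sum_{p<q}\varphi(\lambda_p-\lambda_q)\Big]. \tag{A1}$$

On the span of $\mathbf S$ and $\mathbf I$ the three zero eigenvalues are absent, so the moments of $\theta$ there are larger by $\frac32$.

We have

$$\sum_{p<q}(\lambda_p-\lambda_q)^2=4\,{\rm tr}\,\hat\xi^2,\qquad \sum_{p<q}(\lambda_p-\lambda_q)^4=4\,{\rm tr}\,\hat\xi^4+3({\rm tr}\,\hat\xi^2)^2 .$$

Here ${\rm tr}\,\hat\xi^2=4|\xi|^2$, and Wick's theorem gives $\mathbb E|\xi|^4=99v^2$ and $\mathbb E\,{\rm tr}\,\hat\xi^4=684v^2$. For the higher moments we use $\theta^2\le8|\xi|^2$, together with $\mathbb E|\xi|^2h=(9+k)v\,\mathbb Eh$ for $h$ homogeneous of degree $k$. The results are

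$$\langle\theta^2\rangle=16v,\quad\langle\theta^4\rangle=832v^2,\quad\langle\theta^6\rangle\le104v\langle\theta^4\rangle,\quad\langle\theta^8\rangle\le120v\langle\theta^6\rangle . \tag{A2}$$

Taylor's theorem then fixes $\gamma$ and $r_0$ to better than $10^{-4}$.

Even functions of $\theta$ preserve the span of the $X_\alpha$, and odd functions map it into the span of $\mathbf S$ and $\mathbf I$. Each span is irreducible under spin, isospin and their exchange. Schur's lemma, normalized on one quark, gives

$$\|\varphi(\theta)XB\|^2=\begin{cases}X^2\langle\varphi^2\rangle,&\varphi\ \text{even},\\ 12S^2\langle\varphi^2\rangle,&\varphi\ \text{odd}.\end{cases}\tag{A3}$$

The even and odd parts are orthogonal by parity in $\xi$.

*The bound on $Z$.* Apart from a factor $i$, the odd part of the bracket in Eq. (3.6) is $\int_0^\theta[1-\gamma(1-t/\theta)]\cos t\,dt$. Its magnitude is at most $(1-\frac\gamma2)|\theta|$.

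The even part has zero mean. Its derivative with respect to $\theta^2$ is $-\frac12\int_0^1[1-\frac\gamma2(1-t^2)]\cos t\theta\,dt$, of magnitude at most $\frac12(1-\frac\gamma3)$. The variance of $\theta^2$ is $576v^2$. Equation (3.7) follows.

*The bound on $X^\perp$.* By symmetry, the one-pion part of $X_\alpha^\perp B$ is $i\xi_\beta Y_{\beta\alpha}B$ times $\langle\theta\sin\theta\rangle/\langle\theta^2\rangle$. This factor has magnitude at most one. In the channel $IJ$ we have $Y=4(j+1)(\ell_I+\ell_J)$, so the squared norm there is at most $v\,u_{IJ}$, with

$$u_{IJ}=16(j+1)^2(\ell_I+\ell_J)^2\,\frac{(2I+1)(2J+1)}{(2j+1)^2}.$$

The variance of $\cos\theta$ is at most $144v^2$, and $|\sin\theta-\theta|\le|\theta|^3/6$. These bound the components with more pions. Since $P_{IJ}$ preserves pion number,

$$\sum\tau_{IJ}\|P_{IJ}X^\perp B\|^2\le v\sum\tau_{IJ}u_{IJ}+\tau_{\max}\Big(144v^2X^2+\tfrac13S^2\langle\theta^6\rangle\Big). \tag{A4}$$

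This also bounds the $\phi_{ij}$ in Eq. (3.19).

*The remainder $R_j$.* Direct commutation gives

$$\theta^2X_{ia}=4\big[(\xi\xi^T)_{ik}X_{ka}+(\xi^T\xi)_{ab}X_{ib}-2\xi_{ib}\xi_{ka}X_{kb}\big].$$

Hence $\theta^2X\cdot OB$ is a quadratic form in $\xi$. Its coefficients are obtained from the symmetric part of the tensor $X_\beta O_\alpha B$. The components of spin-isospin rank $(0,0)$, $(1,1)$, $(2,0)$, $(0,2)$ and $(2,2)$ are multiplied by $16$, $8$, $4$, $4$ and $-8$.

Using $X\cdot OB=\kappa B$ and $YOB=8OB$, the symmetric part has squared norm $\frac12(X^2+\kappa^2-8)$. Its singlet component has squared norm $\kappa^2/9$. A Gaussian quadratic form has variance $2v^2$ times the squared norm of its coefficients. Adding the Taylor remainders of $\cos\theta$ and $\sin\theta$, we obtain

$$R_j^2=\Big[v\sqrt{16(X^2+\kappa^2-8)+\tfrac{32}3\kappa^2}+\tfrac1{24}\sqrt{X^2\langle\theta^8\rangle}\,\Big]^2+\tfrac13S^2\langle\theta^6\rangle . \tag{A5}$$

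## APPENDIX B: THE NUMERICAL CONSTANTS

With $G=g^2/48\pi^2f_\pi^2=0.13728\ {\rm GeV}^{-2}$, the integrals in Eq. (3.4) are

$$n_1=\frac{\pi G\lambda^4(\lambda+2m)}{4(\lambda+m)^2},\qquad n_{-1}=\frac{\pi G\lambda^4}{4(\lambda+m)^3},$$

$$n_0=\frac{G\lambda^4}{2(\lambda^2-m^2)^2}\Big[\lambda^2+2m^2-\frac{3\lambda m^2}{\sqrt{\lambda^2-m^2}}\,{\rm arccosh}\frac\lambda m\Big].$$

The bare strengths are $t_{jj}=\kappa^2$ for $j>0$, and $t_{\Delta N}=32$, $t_{N\Delta}=8$, $t_{\Lambda\Sigma}=4$, $t_{\Sigma\Lambda}=36$. Table III lists the intermediate results which lead to Table I. All follow by substitution in the formulas indicated.

**TABLE III.** Intermediate results. Single entries below the second row are upper bounds, and the subscripts $\pm$ denote positive and negative parts.

| | Eq. | $N$ | $\Delta$ | $\Sigma$ | $\Lambda$ | $\Xi$ |
|---|---|---|---|---|---|---|
| $(\mathcal N,j)$ | | $(3,\frac12)$ | $(3,\frac32)$ | $(2,1)$ | $(2,0)$ | $(1,\frac12)$ |
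| $X^2$ | (3.1) | 57 | 33 | 20 | 36 | 9 |
| $\zeta^2$ | (3.7) | 0.541 | 1.667 | 0.899 | 0.148 | 0.344 |
| $E_j$ (MeV) | (3.11) | 3.68 | 11.33 | 6.11 | 1.01 | 2.34 |
| $d_j^2$ | (3.12) | 0.0087 | 0.0268 | 0.0107 | 0.0018 | 0.0034 |
| $R_j$ | (A5) | 0.376 | | 0.287 | | 0.182 |
| $r_{ij}$ | (3.19) | [0.837, 1.024] | | [0.905, 0.968] | | |
| $W$ at the pole $i$ | (3.21) | [−0.055, 0.049] | | [−0.094, 0.005] | | |
| $K$ at the pole $i$ | (3.22) | [0.890, 1.041] | | [0.989, 1.070] | | |
| $\mathcal C[(\ell_J)_+]$ | (3.23) | 3.18 | | 4.22 | | 0.89 |
| $\mathcal C[(\ell_J)_-]$ | (3.23) | 2.28 | | 1.84 | | 0.33 |
| $\mathcal C[(\ell_I\ell_J)_-]$ | (3.23) | 0.51 | | 0.74 | | 0.10 |
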